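\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defx}[thmx]{Definition}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\tG}{\widetilde G}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Stab}{Stab}

\title[A uniform exponent for coherence]{One-relator quotients of amalgams, Critical positions and a Uniform exponent for coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\ast_CB$ be an amalgam of coherent topological groups over a compact open subgroup, and let $r$ be an element that is not conjugate into a factor. Arora and Mart\'inez-Pedroza proved that the quotient by $r^m$ is coherent under a small cancellation condition whose strength depends on the length of $r$. We remove this dependence. If the factors embed in the quotient, then it is coherent for all $m>6k^2$, and for all $m>6k$ when $C$ is finite. Here $k\le |C|$ is the largest index of the pointwise stabilizer of the axis of $r$ in the stabilizer of one of its edges. For free products we obtain:
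\begin{itemize}
\item if $A$ and $B$ are arbitrary coherent groups and $m\geq 7$, then $(A\ast B)/\nclose{r^m}$ is coherent;
\item the same statement is false for every $m\leq 5$.
\end{itemize}
The proof combines a version of the critical factorization theorem for actions on trees with a mass transport inequality.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how high a power of a relator is needed for coherence to pass from the factors of an amalgam to a one-relator quotient. We work in the setting of Arora and Mart\'inez-Pedroza~\cite{AMP}, which covers both discrete groups and totally disconnected locally compact groups.

Topological groups are Hausdorff, and actions on complexes are combinatorial. An action is \emph{discrete} if its cell stabilizers are open. A topological group is \emph{compactly presented} if it has a presentation with a compact generating set and relators of bounded length. It is \emph{coherent} if all its closed compactly generated subgroups are compactly presented.

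Throughout, $\tG=A\ast_CB$ is a topological group in which $A$ and $B$ are open and $C$ is compact, and $T$ is its Bass-Serre tree. The element $r\in\tG$ is not conjugate into $A$ or $B$, so it translates an axis $L\subset T$ by some distance $|r|$. For $m\geq1$ we put $N=\nclose{r^m}$ and $G=\tG/N$.

\begin{defx}[Index of a relator]
Let $K$ be the pointwise stabilizer of $L$. The \emph{index} of $r$ is
\[ k=k(r)=\max\{[\tG_e:K] \mid e \text{ is an edge of } L\}. \]
\end{defx}

One has $k\leq|C|$ however long $r$ is. The index is finite whenever $A$ and $B$ embed in $G$, see Lemma~\ref{lem:necessary}.

\begin{thmx}[Uniform exponent]\label{thmX:main}
Suppose that $A$ and $B$ are coherent and embed in $G=(A\ast_CB)/\nclose{r^m}$.
\begin{enumerate}
\item If $m>6k^2$, then $G$ is coherent.
\item If $m>6k$ and $C$ is finite, then $G$ is coherent.
\item If $m>6k$ and $A$ and $B$ are unimodular, then every compactly generated open subgroup of $G$ is compactly presented.
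\end{enumerate}
\end{thmx}

No small cancellation condition is assumed. For $m>6k$, the factors embed exactly when $\langle r^m\rangle$ is normal in the setwise stabilizer $\Stab(L)$, see Theorem~\ref{thmX:weights}. This is automatic for free products.

\begin{corx}\label{corX:free}
Let $A$ and $B$ be coherent discrete groups, and let $r\in A\ast B$ be an element that is not conjugate into a factor. Then $(A\ast B)/\nclose{r^m}$ is coherent for every $m\geq7$. In particular, every generalized triangle group $\langle a,b\mid a^p,b^q,r^m\rangle$ with $m\geq 7$ is coherent.
\end{corx}

The main theorem of~\cite{AMP} provides, for each $r$, a constant $M$ such that $G$ is coherent if $r^m$ satisfies $C'(\lambda)$ and $12\lambda M<1$. That statement follows from Theorem~\ref{thmX:main}(1) with $M=k^2|r|$, because the $C'(\lambda)$ condition of~\cite[Ch.~V.11]{LS} then makes the factors embed, and it includes the requirement $m|r|>1/\lambda$. The constant $M$ constructed in~\cite{AMP} is $|r|$ times an index similar to $k$. Their hypothesis therefore asks for $m$ to be of the order of $k$ times the length of the longest piece. This can be smaller than $6k^2$ when the pieces are short compared with $k$, but it is unbounded as $r$ varies, even in a free product.

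For free factors, coherence was proved by McCammond and Wise~\cite{MW05} for $m$ at least about the length of $r$, and then for all $m\geq2$ by Louder and Wilton~\cite{LW20} and by Wise~\cite{Wi22}. The case $m=1$ is due to Jaikin-Zapirain and Linton~\cite{JL}. For locally indicable factors, the case $m\geq 2$ is due to Howie and Short~\cite{HS}, and the general case to Jaikin-Zapirain, Linton and S\'anchez-Peralta~\cite{JLS}. These results exclude factors with torsion. For arbitrary countable coherent factors, the best earlier bound known to us is $m>3|r|$, by Mart\'inez-Pedroza and Wise~\cite[Theorem 1.8]{MPW}.

Once torsion is allowed, small exponents do fail.

\begin{thmx}[Lower bounds]\label{thmX:sharp}\mbox{}
\begin{enumerate}
\item There is $r\in \Z/2\ast\Z/3$ such that, for each $1\leq m\leq5$, the factors embed in $G$ and $G$ is incoherent.
\item For infinitely many even $k$, there are an amalgam of finite groups and an element $r$ of index $k$ such that, for $m=k/2$, the factors embed in $G$ and $G$ is incoherent.
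\end{enumerate}
\end{thmx}

Thus the linear growth in Theorem~\ref{thmX:main}(2) is of the right order, and $m=6$ is the only exponent for which the statement of Corollary~\ref{corX:free} is undecided. We do not settle that case. Nor do we know whether $k^2$ can be replaced by $k$ in Theorem~\ref{thmX:main}(1).

\subsection{Weighted complexes}
Theorem~\ref{thmX:main} is deduced from a criterion for an arbitrary topological group $G$ acting on a small cancellation complex. For a $2$-cell $f$, we write $G_f$ and $G^f$ for its pointwise and setwise stabilizers.

\begin{defx}[Weighted complex]
A $2$-dimensional $G$-complex $X$ is \emph{admissible} if
\begin{enumerate}
\item $X$ is a simply connected $C'(1/6)$ complex, its $1$-skeleton is simplicial, and distinct $2$-cells have distinct boundaries;
\item the action is discrete and cocompact, inverts no edge, and has compact edge stabilizers.
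\end{enumerate}
Let $\kappa(X)=\max\{[G_e:G_f]\mid e \text{ is an edge of a $2$-cell } f\}$. A \emph{weighting} is a $G$-invariant family of numbers $\omega(f,e)\geq0$, for $e\subset f$, such that $\sum_{e\subset f}\omega(f,e)=1$ for each $f$. It has \emph{load at most $\beta$} if
\[ \sum_{f\supset\alpha}\ \sum_{e\subset\alpha}\omega(f,e)\leq\beta \]
for every embedded path $\alpha$ that lies in at least two $2$-cells.
\end{defx}

\begin{thmx}[Coherence criterion]\label{thmX:criterion}
Let $X$ be an admissible $G$-complex with coherent vertex stabilizers and a weighting of load at most $\beta$. A closed compactly generated subgroup $H\leq G$ is compactly presented in each of the following cases:
\begin{enumerate}
\item $3\beta\kappa(X)<1$;
\item $3\beta<1$, the group $H$ is unimodular, and the subgroups $H\cap G_e$, for $e$ an edge, have bounded Haar measure in $H$.
\end{enumerate}
\end{thmx}

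Weights on the sides of $2$-cells come from the perimeter method~\cite{MW05}. That method pays for every edge added to a subcomplex, which is how the length of $r$ enters its bounds. Here a whole unbranched path is paid for once. The plan of bounding the number of $2$-cells in a family of folded complexes is taken from~\cite{LW20,Wi22}. To carry it out with compact stabilizers we use von Neumann dimension, as in Linnell's accessibility theorem~\cite{Li}, in the form of the mass transport principle~\cite{BLPS}.

\subsection{Weights from critical positions}

\begin{thmx}[Existence of weights]\label{thmX:weights}
Suppose that $k$ is finite and $m>6k$. Then $A$ and $B$ embed in $G=(A\ast_CB)/\nclose{r^m}$ if and only if $\langle r^m\rangle$ is normal in $\Stab(L)$. In that case there is an admissible $G$-complex $X$ with $\kappa(X)=k$ and a weighting of load at most $2k/m$. Its vertex stabilizers are the conjugates of $A$ and $B$, and its edge stabilizers are the conjugates of $C$.
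\end{thmx}

The weights sit on one well-chosen edge in each period of the relator. For free groups, distinguished edges with a similar role are given by the stackings of Louder and Wilton~\cite{LW17} and the bislim structures of Helfer and Wise~\cite{HW}; see also~\cite{TS}. Those constructions rest on orderability or indicability, which torsion rules out. We adapt instead the lexicographic argument by which Crochemore and Perrin~\cite{CP} prove the critical factorization theorem of C\'esari and Vincent.

\subsection{Proof of Theorem~\ref{thmX:main} and Corollary~\ref{corX:free}}
In all three parts $m>6k$, so Theorem~\ref{thmX:weights} gives a complex with $\kappa(X)=k$ and $3\beta=6k/m$. Part (1) follows from Theorem~\ref{thmX:criterion}(1).

In part (3), the group $G$ is generated by open unimodular subgroups, so it is unimodular. An open subgroup $H$ is then closed and unimodular, with the restricted Haar measure $\mu$, and $\mu(H\cap G_e)\leq\mu(C)$. Hence Theorem~\ref{thmX:criterion}(2) applies. If $C$ is finite then $G$ is discrete, so (2) is a case of (3).

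In a free product $k=1$, and $\Stab(L)$ is infinite cyclic or infinite dihedral. Thus $\langle r^m\rangle$ is normal in $\Stab(L)$, the factors embed for $m\geq7$, and the corollary follows. \qed

\subsection*{Organization}
Sections~\ref{sec:axes} and~\ref{sec:critical} concern the amalgam. Sections~\ref{sec:transport} and~\ref{sec:criterion} concern general weighted complexes. The remaining proofs are located as follows.

\begin{center}
\begin{tabular}{|l l l|}
\hline
Theorem~\ref{thmX:weights} & Section~\ref{sec:critical} & using Propositions~\ref{prop:complex} and~\ref{prop:critical}\\ \hline
Theorem~\ref{thmX:criterion} & Section~\ref{sec:criterion} & using Propositions~\ref{prop:chains} and~\ref{prop:bound}\\ \hline
Theorem~\ref{thmX:sharp} & Section~\ref{sec:examples} & using Lemma~\ref{lem:incoherent}\\ \hline
\end{tabular}
\end{center}

\section{Overlaps of axes and Small cancellation}\label{sec:axes}

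This section constructs the complex $X$. A \emph{line} means a $\tG$-translate of $L$, and $K_\ell$ is the pointwise stabilizer of the line $\ell$. Let $n$ be the least positive translation length of an element of $\Stab(L)$. It divides $|r|$.

Pieces in a $2$-complex are understood as in~\cite[Definition 3.1]{MW02}, so the rotations of a proper power do not create pieces. We use the following standard consequences of Greendlinger's lemma for a simply connected $C'(1/6)$ complex; see~\cite[Ch.~V]{LS}, \cite{MW02} and~\cite{Wi04}.
\begin{itemize}
\item[(S1)] Boundary cycles of $2$-cells embed. Every immersed cycle is longer than half of some boundary cycle.
\item[(S2)] If two or more $2$-cells with distinct boundaries have a common edge, their intersection is a single path.
\item[(S3)] The complex satisfies a linear isoperimetric inequality. It is contractible if distinct $2$-cells have distinct boundaries.
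\end{itemize}

\begin{lemma}\label{lem:necessary}
If $A$ and $B$ embed in $G$, then $N$ is discrete and acts freely on $T$, the index $k$ is finite, and $\langle r^m\rangle$ is normal in $\Stab(L)$.
\end{lemma}
\begin{proof}
The group $N$ meets each vertex stabilizer trivially, and these stabilizers are open. This proves the first assertion. The continuous map $g\mapsto gr^mg^{-1}$ takes values in $N$, so the centralizer of $r^m$ is open. An element of this centralizer that fixes an edge $e$ of $L$ lies in $K$. Hence $K$ is open in the compact group $\tG_e$. Since $[\tG_e:K]$ is periodic along $L$, the index $k$ is finite. Finally, $N\cap\Stab(L)$ is an infinite cyclic normal subgroup of $\Stab(L)$, so all of its subgroups are normal in $\Stab(L)$.
\end{proof}

\begin{lemma}[Long overlaps]\label{lem:long}
Suppose that $k$ is finite and $j\geq1$. If a segment $\alpha$ of length greater than $jn$ lies in $s\geq2$ lines, then $s\leq k/2^{j-1}$. In particular, distinct lines share at most $(1+\lfloor\log_2k\rfloor)n\leq kn$ edges.
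\end{lemma}
\begin{proof}
Write $\alpha=e_0e_1\cdots$ as a sequence of directed edges. For $0\leq i\leq j$, let $U_i$ be the pointwise stabilizer of $e_0\cdots e_{in}$. Let $\ell$ be a line containing $\alpha$, and let $\tau\in\tG$ translate $\ell$ by $n$ in the direction of $\alpha$.

For $i<j$ we have $U_{i+1}=U_i\cap\tau U_i\tau^{-1}$. The groups $U_i$ and $\tau U_i\tau^{-1}$ contain $K_\ell$ with the same finite index. So if $U_{i+1}=U_i$, then $\tau$ normalizes $U_i$, and therefore $U_i=K_\ell$. It follows that
\[ [U_{j-1}:K_\ell]\leq\max\{1,k/2^{j-1}\}. \]

The elements that carry $e_0\cdots e_{(j-1)n}$ to $e_n\cdots e_{jn}$ form a left coset of $U_{j-1}$. This coset does not depend on $\ell$, and it contains $\tau K_\ell$. Every element of $\tau K_\ell$ has axis $\ell$, so distinct lines give disjoint subsets $\tau K_\ell$. Comparing Haar measures gives $s\leq\max\{1,k/2^{j-1}\}$. This proves the first assertion. It also gives $2^j\leq k$, which proves the second.
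\end{proof}

The next proposition is small cancellation theory over amalgams in geometric form; compare~\cite[Ch.~V.11]{LS} and~\cite{Ma}. We include a proof because we need the constant $1/6$ for overlaps measured in edges of $T$.

\begin{proposition}\label{prop:complex}
Suppose that $\langle r^m\rangle$ is normal in $\Stab(L)$, that $m|r|>6$, and that distinct lines share fewer than $m|r|/6$ edges. Then $A$ and $B$ embed in $G$. Let $X$ be obtained from $T/N$ by attaching, for each $N$-orbit of lines $gL$, one $2$-cell along $gL/\langle gr^mg^{-1}\rangle$. Then $X$ is an admissible $G$-complex with $\kappa(X)=k$. The setwise stabilizer of a $2$-cell is isomorphic to $\Stab(L)/\langle r^m\rangle$.
\end{proposition}
\begin{proof}
Suppose that some nontrivial element of $N$ fixes a vertex. Among such elements choose one that is a product of the least number $d$ of conjugates of $r^{\pm m}$. This product defines a homomorphism $\pi_1\Sigma\to\tG$, where $\Sigma$ is a disc with $d$ holes. Choose an equivariant map $\widetilde\Sigma\to T$ that is transverse to the midpoints of edges, sends each lift of the outer boundary to a vertex, and sends each other boundary component homeomorphically to the corresponding line. The preimage of the midpoints descends to disjoint circles and arcs in $\Sigma$. The holes and the arcs are the vertices and edges of a planar graph $\Delta$, in which every vertex has degree $m|r|$.

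A lift of an arc joins two boundary components of $\widetilde\Sigma$. Their images are lines that cross a common edge in opposite directions. Suppose that these lines coincide. If the arc joins different holes, then normality makes the two conjugates of $r^{\pm m}$ mutually inverse, and $d$ can be lowered by two. If the arc joins a hole to itself, it cuts off a disc with fewer than $d$ holes, whose boundary gives an element of $N$ that reverses the line. That element is nontrivial and fixes a vertex. Both cases contradict the choice of $d$, so the two lines are distinct.

Take a component of $\Delta$ whose bounded faces contain no holes. These faces lift to $\widetilde\Sigma$. Hence none is a monogon, and $j$ arcs separated by consecutive bigons give a segment of length $j$ in two distinct lines. Merging such parallel arcs leaves a connected planar graph with all degrees at least $7$, in which every bounded face has at least three sides. This contradicts Euler's formula. Therefore $A$ and $B$ embed, and Lemma~\ref{lem:necessary} applies.

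Since $\pi_1(T/N)=N$, the complex $X$ is simply connected. A piece lifts to a segment in two distinct lines, so $X$ is $C'(1/6)$. By (S1), the $1$-skeleton is simplicial and the attaching maps are embeddings. Thus $N\cap\Stab(L)=\langle r^m\rangle$, and the components of the preimage in $T$ of a boundary cycle are the lines of one $N$-orbit. So distinct $2$-cells have distinct boundaries, and $G$ acts on $X$ with the stated $2$-cell stabilizers.

The open map $\tG\to G$ identifies the vertex and edge stabilizers of $T$ with those of $X$, as topological groups. The $2$-cells containing a nontrivial embedded path of $X$ correspond bijectively and equivariantly to the lines containing a given lift of it. Hence $K$ maps onto the pointwise stabilizer of a $2$-cell. It follows that $X$ is admissible and $\kappa(X)=k$.
\end{proof}

\section{Critical positions}\label{sec:critical}

In this section we choose the edges that carry weight, and prove Theorem~\ref{thmX:weights}. We assume that $k$ is finite.

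Orient $L$ in the direction of $r$. An \emph{oriented line} is a translate of $L$ with the translated orientation, so a line underlies one or two oriented lines. A \emph{position} is a pair $(\ell,e)$, where $\ell$ is an oriented line and $e$ is an edge of $\ell$ directed along $\ell$. Its stabilizer is $K_\ell$. Two positions on the same oriented line are in one $\tG$-orbit exactly when their distance is a multiple of $n$. Thus there are $n$ orbits of positions, and moving one edge forward permutes them cyclically.

\begin{proposition}\label{prop:critical}
There is a $\tG$-orbit $\mathcal M$ of positions with the following property. If $\alpha$ is a directed segment of length at most $n$, then at most $k$ positions $(\ell,e)\in\mathcal M$ satisfy $e\subset\alpha\subset\ell$ with matching directions.
\end{proposition}
\begin{proof}
Choose a representative of each orbit of directed edges of $T$. For a directed edge $e$, let $\hat e$ be its representative, and choose $t_e\in\tG$ with $t_e\hat e=e$. Let $\mathcal P$ be the set of positions $(\ell,e)$ with $e=\hat e$. Each orbit of positions has at most $k$ elements in $\mathcal P$, so $\mathcal P$ is finite.

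For $x=(\ell,e)\in\mathcal P$, let $e'$ be the edge that follows $e$ on $\ell$. Call the pair $(e,e')$ the \emph{letter} of $x$, and set
\[ \sigma(x)=t_{e'}^{-1}(\ell,e')\in\mathcal P. \]
Let $W(x)$ be the infinite word formed by the letters of $x,\sigma x,\sigma^2x,\dots$. If the second entries of these letters are $s_1,s_2,\dots$, then the edges of $\ell$ after $e$ are $s_1,\ t_{s_1}s_2,\ t_{s_1}t_{s_2}s_3,\dots$. So $W(x)$ determines $e$ and a ray of $\ell$. By Lemma~\ref{lem:long}, it determines $x$.

Fix a total order on the letters and a periodic orbit $\mathcal O\subset\mathcal P$ of $\sigma$. Let $x_0$ be the element of $\mathcal O$ whose word is lexicographically largest, and put $\mathcal M=\tG x_0$.

Let $\alpha=e_0\cdots e_d$ with $d<n$, and consider the coset $\Theta=\{g\in\tG\mid g\hat e_0=e_0\}$ of $\tG_{e_0}$. For $g\in\Theta$ define $g_0=g$ and $g_{i+1}=g_i\,t_{g_i^{-1}e_{i+1}}$. By induction, every oriented line $\ell\supset\alpha$ satisfies
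\begin{equation}\label{eq:frames}
\sigma^i\big(g^{-1}(\ell,e_0)\big)=g_i^{-1}(\ell,e_i),\qquad 0\leq i\leq d.
\end{equation}
For $i<d$, the letter of this position is $g_i^{-1}(e_i,e_{i+1})$, which does not depend on $\ell$.

Suppose that $\ell\supset\alpha$ and $(\ell,e_i)\in\mathcal M$. Since $d<n$, the oriented line $\ell$ determines $i$. Let $y_\ell$ be the element of $\mathcal O$ with $\sigma^iy_\ell=x_0$. It is in the $\tG$-orbit of $(\ell,e_0)$, so
\[ \Theta_\ell=\{g\in\tG\mid g^{-1}(\ell,e_0)=y_\ell\} \]
is a right coset of $K_\ell$ contained in $\Theta$.

\begin{claim*}
The sets $\Theta_\ell$ are pairwise disjoint.
\end{claim*}

Let $g\in\Theta_\ell\cap\Theta_{\ell'}$, where $(\ell,e_i)$ and $(\ell',e_j)$ are in $\mathcal M$ and $i\leq j$. The choice of $x_0$ gives $W(\sigma^iy_\ell)=W(x_0)\geq W(\sigma^iy_{\ell'})$. By~\eqref{eq:frames}, these two words have the same first $j-i$ letters. Deleting those letters gives
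\[ W(\sigma^jy_\ell)\geq W(\sigma^jy_{\ell'})=W(x_0). \]
By maximality, $\sigma^jy_\ell=x_0=\sigma^jy_{\ell'}$. Now~\eqref{eq:frames} gives $\ell=\ell'$, which proves the claim.

Each $\Theta_\ell$ has at least $1/k$ of the Haar measure of $\Theta$, so there are at most $k$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:weights}}
Normality is necessary by Lemma~\ref{lem:necessary}. Suppose that it holds. By Lemma~\ref{lem:long}, distinct lines share at most $kn<m|r|/6$ edges. So Proposition~\ref{prop:complex} shows that the factors embed, and it provides $X$.

Let $e$ be an edge of a line $\ell$. Among the one or two oriented lines on $\ell$, take the proportion on which $e$ gives a position in $\mathcal M$. Define $\omega(\ell,e)$ to be this proportion times $n/(m|r|)$. Any $n$ consecutive edges of $\ell$ then have total weight $n/(m|r|)\leq1/m$. Hence $\omega$ descends to a weighting of $X$.

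An embedded path in two or more $2$-cells lifts to a segment $\alpha$ in two or more lines, and its load is the total weight that these lines put on $\alpha$. If $|\alpha|\leq n$, apply Proposition~\ref{prop:critical} to both directions of $\alpha$. At most $2k$ positions contribute, each at most $1/m$. If $jn<|\alpha|\leq(j+1)n$ with $j\geq1$, then Lemma~\ref{lem:long} bounds the load by
\[ \frac{k}{2^{j-1}}\cdot\frac{j+1}{m}\leq\frac{2k}{m}. \]
In both cases the load is at most $2k/m$. \qed

\section{Mass transport and Chains of edges}\label{sec:transport}

A finite connected graph whose vertices have degree at least three has fewer edges than three times its first Betti number. The result of this section, Proposition~\ref{prop:chains}, is a relative and equivariant form of that fact.

Let $H$ be a unimodular locally compact group with Haar measure $\mu$. Call an $H$-set $\Omega$ \emph{tame} if it has finitely many orbits and compact open stabilizers. Its \emph{mass} is
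\[ \|\Omega\|=\sum_{x\in H\backslash\Omega}\frac1{\mu(H_x)}, \]
which is well defined by unimodularity. For tame sets $\Omega,\Omega'$ and an invariant function $F\colon\Omega\times\Omega'\to[0,\infty)$, the mass transport principle states that
\begin{equation}\label{eq:transport}
\sum_{x\in H\backslash\Omega}\frac1{\mu(H_x)}\sum_{y\in\Omega'}F(x,y)=\sum_{y\in H\backslash\Omega'}\frac1{\mu(H_y)}\sum_{x\in\Omega}F(x,y).
\end{equation}
Indeed, both sides are the sum of $F(x,y)/\mu(H_x\cap H_y)$ over the orbits of pairs.

\begin{lemma}\label{lem:dimension}
Let $\Omega$ and $\Omega'$ be tame, and let $H$ act on $\ell^2\Omega$ and $\ell^2\Omega'$ by permuting the basis vectors accordingly, possibly with signs. If there is an injective bounded equivariant operator $\ell^2\Omega\to\ell^2\Omega'$, then $\|\Omega\|\leq\|\Omega'\|$.
\end{lemma}
\begin{proof}
Polar decomposition gives an equivariant isometry $U\colon\ell^2\Omega\to\ell^2\Omega'$. The invariant function $F(x,y)=|\langle Ux,y\rangle|^2$ satisfies $\sum_yF(x,y)=1$ and $\sum_xF(x,y)\leq1$. Apply~\eqref{eq:transport}.
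\end{proof}

\begin{proposition}\label{prop:chains}
Let $Z$ be a connected $2$-complex with embedded boundary cycles, in which each edge lies in finitely many $2$-cells. Let the unimodular group $H$ act discretely on $Z$, with compact edge stabilizers and without inverting edges. Let $Y$ be a nonempty connected invariant subgraph such that $\pi_1Y\to\pi_1Z$ is onto.

Let $\mathcal F$ be a union of finitely many orbits of edges outside $Y$, each lying in some $2$-cell, and let $\mathcal R$ be the set of $2$-cells that contain an edge of $\mathcal F$. Then there is an invariant partition $\mathcal C$ of $\mathcal F$ into finite sets, called \emph{chains}, such that all edges of a chain lie in the same $2$-cells, and
\[ \|\mathcal C\|\leq3\|\mathcal R\|. \]
\end{proposition}
\begin{proof}
Collapse all edges of $Z^{(1)}$ that are not in $\mathcal F$. This gives a connected $H$-graph $\Gamma$ with edge set $\mathcal F$. The subgraph $Y$ maps to a vertex $o$ fixed by $H$. Let $V$ be the set of vertices other than $o$ that have finite degree. The sets $\mathcal F$, $\mathcal R$ and $V$ are tame.

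\begin{claim*}
$\|\mathcal F\|\leq\|\mathcal R\|+\|V\|$.
\end{claim*}

For $v\in V$, choose a finitely supported real $1$-chain $p_v$ in $\Gamma$ with boundary $v-o$, in such a way that $p_{hv}=hp_v$. To do so, take one $v$ in each orbit and average a path from $o$ to $v$ over its finite $H_v$-orbit. Regard $c\in\ell^2\mathcal F$ as a $1$-cochain on $Z$ that vanishes outside $\mathcal F$, and define
\[ \Phi\colon\ell^2\mathcal F\to\ell^2\mathcal R\oplus\ell^2V,\qquad \Phi(c)=\big(\delta c,\ (c(p_v))_{v\in V}\big). \]
The matrix of $\Phi$ is equivariant and has finitely many orbits of nonzero entries. Since stabilizers are compact and open, its rows and columns have uniformly bounded $\ell^1$-norms. Thus $\Phi$ is bounded. By Lemma~\ref{lem:dimension}, it suffices to show that $\Phi$ is injective.

Let $\Phi(c)=0$. Then $c$ is a cocycle on $Z$ that vanishes on $Y$. As $\pi_1Y\to\pi_1Z$ is onto, $c=\delta u$ for a function $u$ that vanishes on $Y$. This function descends to the vertices of $\Gamma$, with $u(o)=0$ and $u(v)=c(p_v)=0$ for $v\in V$.

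Let $v$ be a vertex of infinite degree, and let $p$ be a path from $o$ to $v$. Then $u(v)=c(hp)$ for all $h\in H_v$. Since $\mathcal F$ has finitely many orbits, the open subgroup $H_v$ has an infinite orbit of edges at $v$. So it is not contained in a compact set. Edge stabilizers are compact, so some $h\in H_v$ moves $p$ off any given finite set of edges. As $c$ is square summable, $u(v)=0$. Therefore $c=0$, and the claim follows.

The boundary of a $2$-cell in $\mathcal R$ maps to a closed path in $\Gamma$ that uses no edge twice. Hence no vertex of $\Gamma$ has degree one, and the edges at a vertex of degree two lie in the same $2$-cells. Write $V=V_2\sqcup V_3$, where $V_2$ consists of the vertices of degree two.

Define the chains to be the classes of the equivalence relation on $\mathcal F$ generated by sharing a vertex of $V_2$. A chain lies in a $2$-cell, so it is finite. It is not a circle with all vertices in $V_2$, because $\Gamma$ is connected and contains $o$. So a chain with $j$ edges has $j-1$ vertices in $V_2$, and two ends. By~\eqref{eq:transport},
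\[ \|\mathcal C\|=\|\mathcal F\|-\|V_2\|\qquad\text{and}\qquad3\|V_3\|\leq2\|\mathcal C\|. \]
The claim now gives $\|\mathcal C\|\leq\|\mathcal R\|+\|V_3\|\leq\|\mathcal R\|+\frac23\|\mathcal C\|$.
\end{proof}

\section{Coherence of groups acting on weighted complexes}\label{sec:criterion}

In this section we prove Theorem~\ref{thmX:criterion}. We construct a simply connected $H$-complex, show that it is cocompact, and apply the following result.

\begin{theorem}\cite[Theorems 8.1 and 9.4]{AMP}\label{thm:AMP}
Let a topological group $H$ act discretely, cocompactly and with compact edge stabilizers on a connected, fine, hyperbolic simplicial graph with at least one edge. If $H$ is compactly generated, then so are the vertex stabilizers. If the vertex stabilizers are compactly presented, then so is $H$.
\end{theorem}

A graph is \emph{fine} if any two vertices are joined by only finitely many embedded paths of each length. The result is stated in~\cite{AMP} for Cayley-Abels graphs of proper pairs. A graph as above is of that kind, relative to representatives of the noncompact vertex stabilizers, because fineness makes the common stabilizer of two distinct vertices compact.

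Fix $X$, $\omega$, $\beta$ and $H$ as in Theorem~\ref{thmX:criterion}, and write $\kappa=\kappa(X)$. Since $X$ is admissible, there are constants $\rho$ and $\theta$ such that each $2$-cell has at most $\rho$ edges and each edge lies in at most $\theta$ $2$-cells.

\subsection{Folded complexes}
Let $e$ be an edge of $X$. The group $H$ is generated by its compact open subgroup $H\cap G_e$ together with a finite set $S$. Let $Y$ be the union of the $H$-translates of a finite connected subgraph containing $e$ and $Se$. Then $Y$ is connected and $H$-cocompact.

For each embedded cycle $\gamma$ of $Y$, choose a disc diagram $D_\gamma\to X$ of minimal area with boundary $\gamma$. It is a topological disc. By (S1) and minimality, the two $2$-cells at an interior edge have distinct images in $X$.

Given a set $\mathcal D$ of embedded cycles of $Y$, attach to $Y$ a copy of $hD_\gamma$ along $h\gamma$ for each $(h,\gamma)\in H\times\mathcal D$. The result maps equivariantly to $X$. Fold it in the sense of Stallings~\cite{St}, as follows. Identify two vertices if they are joined by a path whose image in $X^{(1)}$ reduces to a trivial path. Then identify edges with the same endpoints and the same image, and finally identify $2$-cells with the same boundary. We obtain a connected $H$-complex $Z_{\mathcal D}$ and an equivariant map $Z_{\mathcal D}\to X$ that is an immersion on $1$-skeleta. From now on $H_e$, $H_f$ and $H^f$ denote stabilizers of cells of $Z_{\mathcal D}$.

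\begin{lemma}\label{lem:folded}
The complex $Z=Z_{\mathcal D}$ has the following properties.
\begin{enumerate}
\item The graph $Y$ embeds in $Z$, and $\pi_1Y\to\pi_1Z$ is onto.
\item Boundary cycles embed, and distinct $2$-cells at an edge have distinct images in $X$.
\item Each edge outside $Y$ lies in at least two $2$-cells.
\item The action is discrete, inverts no edge, and has compact edge stabilizers. If $e\subset f$, then $[H_e:H_f]\leq\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $Y$ and the boundary cycles embed in $Z$ because they embed in $X$. Attaching discs and folding both induce surjections on fundamental groups. Two $2$-cells at an edge that have the same image have the same boundary, by uniqueness of lifts of paths, and so they are equal. This proves (1) and (2). An edge outside $Y$ comes from an interior edge of a disc, which gives (3).

Any cell of $Z$ has its $1$-skeleton contained in a finite path that starts in $Y$. The open subgroup of $H$ that fixes the image of this path in $X$ fixes its initial vertex in $Z$, and hence fixes the whole path. So the action is discrete, and $H_e$ is an open subgroup of a compact edge stabilizer of the $H$-action on $X$. An inversion in $Z$ would give one in $X$. By (2), the $H_e$-orbit of $f$ injects into an orbit of $2$-cells at an edge of $X$ under the $G$-stabilizer of that edge. Hence $[H_e:H_f]\leq\kappa$.
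\end{proof}

\subsection{Counting $2$-cells}

\begin{proposition}\label{prop:bound}
Under either hypothesis of Theorem~\ref{thmX:criterion}, the number of $H$-orbits of $2$-cells of $Z_{\mathcal D}$ is bounded as $\mathcal D$ ranges over finite sets.
\end{proposition}
\begin{proof}
Let $\mathcal D$ be finite, so that $Z=Z_{\mathcal D}$ is cocompact. Let $E_Z$ and $F_Z$ be its sets of edges and $2$-cells, and let $E_Y$ be the set of edges of $Y$. Pull $\omega$ back to $Z$, and put
\[ w(e)=\sum_{f\in F_Z,\ f\supset e}\omega(f,e)\leq\theta. \]

Let $H_0$ be the kernel of the modular function of $H$. It is unimodular and contains every compact subgroup of $H$, so it is open. Let $\mu$ be a Haar measure on $H_0$.

\begin{claim*}
Let $\psi\colon E_Z\to[0,\infty)$ be $H_0$-invariant, zero on $E_Y$, and supported on finitely many $H_0$-orbits. Then
\begin{equation}\label{eq:main}
\sum_{e\in H_0\backslash E_Z}\frac{\psi(e)\,w(e)}{\mu(H_e)}\ \leq\ 3\beta\sum_{f\in H_0\backslash F_Z}\frac{\max_{e\subset f}\psi(e)}{\mu(H^f)}.
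\end{equation}
\end{claim*}

Suppose first that $\psi$ is the indicator function of a set $\mathcal F$, and apply Proposition~\ref{prop:chains} to $H_0$. By Lemma~\ref{lem:folded}, at least two $2$-cells contain a given chain, and they have distinct images in $X$. By (S2), these images meet in a path, and the chain maps injectively into that path. So the sum of $w$ over a chain is at most $\beta$. By~\eqref{eq:transport}, the left side of~\eqref{eq:main} is at most $\beta\|\mathcal C\|\leq3\beta\|\mathcal R\|$, as required. For general $\psi$, apply this to $\mathcal F=\{\psi>t\}$ and integrate over $t>0$. This proves the claim.

Since no edge is inverted, $H^f/H_f$ acts freely on the edges of $f$. In particular $[H^f:H_f]\leq\rho$.

\smallskip
\textbf{Case 1:} $3\beta\kappa<1$. Put
\[ b=\sum_{f\in H\backslash F_Z}\frac1{[H^f:H_f]}. \]
By the freeness just noted, $b$ is the sum of $\omega(f,e)$ over the $H$-orbits of incident pairs $(f,e)$. Each such orbit contributes at least once to $\sum_{e\in H\backslash E_Z}w(e)$. Therefore
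\begin{equation}\label{eq:lower}
b\ \leq\ \theta\,|H\backslash E_Y|+\sum_{e\in H\backslash(E_Z\smallsetminus E_Y)}w(e).
\end{equation}

The group $Q=H/H_0$ is finitely generated and abelian; we write it additively. Choose a representative $x$ of each $H$-orbit of edges and $2$-cells, and set $\eta(hx)=hH_0\in Q$. This is well defined because the stabilizers are compact. It identifies the set of $H_0$-orbits within each $H$-orbit with $Q$. By cocompactness there is a finite set $I\subset Q$ such that $\eta(f)-\eta(e)\in I$ whenever $e\subset f$.

Let $J\subset Q$ be finite and nonempty. Define $\psi(e)=\mu(H_e)$ if $e\notin E_Y$ and $\eta(e)\in J$, and $\psi(e)=0$ otherwise. Then $\max_{e\subset f}\psi(e)$ is at most $\kappa\,\mu(H_f)$, and it vanishes unless $\eta(f)\in J+I$. So~\eqref{eq:main} gives
\[ |J|\sum_{e\in H\backslash(E_Z\smallsetminus E_Y)}w(e)\ \leq\ 3\beta\kappa\,|J+I|\,b. \]
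As $Q$ is abelian, $J$ can be chosen with $|J+I|/|J|$ arbitrarily close to $1$. Together with~\eqref{eq:lower}, this yields
\[ (1-3\beta\kappa)\,b\leq\theta\,|H\backslash E_Y|. \]
The number of orbits of $2$-cells is at most $\rho b$, so it is bounded independently of $\mathcal D$.

\smallskip
\textbf{Case 2:} $3\beta<1$, $H=H_0$, and $\mu(H\cap G_e)\leq c$ for all edges $e$ of $X$. By~\eqref{eq:transport},
\[ \sum_{e\in H\backslash E_Z}\frac{w(e)}{\mu(H_e)}=\|F_Z\|. \]
Take $\psi$ to be the indicator function of $E_Z\smallsetminus E_Y$. Then~\eqref{eq:main} gives $(1-3\beta)\|F_Z\|\leq\theta\|E_Y\|$. Each orbit of $2$-cells contributes at least $1/(\rho c)$ to $\|F_Z\|$, so the number of orbits is again bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:criterion}}
Let $Z$ be the folded complex associated to the set of all embedded cycles of $Y$. The homomorphism $\pi_1Y\to\pi_1Z$ is both onto and trivial, so $Z$ is simply connected.

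Any finite set of $2$-cells of $Z$ lies in the image of the natural equivariant map $Z_{\mathcal D}\to Z$ for some finite $\mathcal D$. By Proposition~\ref{prop:bound}, $Z$ has finitely many orbits of $2$-cells. It is the union of $Y$ and its $2$-cells, so it is cocompact.

By Lemma~\ref{lem:folded}(2), pieces of $Z$ map to pieces of $X$, and each edge of $Z$ lies in at most $\theta$ $2$-cells. Hence $Z$ is $C'(1/6)$, and it satisfies a linear isoperimetric inequality by (S3). Its $1$-skeleton is therefore hyperbolic. It is also fine, since an embedded cycle of given length through a given edge bounds a disc of bounded area, and each edge lies in finitely many $2$-cells; see~\cite[Proposition 9.8]{AMP}. It is simplicial because it immerses in a simplicial graph.

By Theorem~\ref{thm:AMP}, the vertex stabilizers of $Z$ are compactly generated. Each is open in $H$, and so is a closed subgroup of the $G$-stabilizer of a vertex of $X$. By coherence they are compactly presented. Applying Theorem~\ref{thm:AMP} again, $H$ is compactly presented. \qed

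\section{Incoherent quotients}\label{sec:examples}

In this section we prove Theorem~\ref{thmX:sharp}. We use a theorem of Fisher, Linton and S\'anchez-Peralta~\cite[Theorem 1.2]{FLS}: if a virtually RFRS group of rational cohomological dimension at most two is coherent, then its second $L^2$-Betti number vanishes.

\begin{lemma}\label{lem:incoherent}
Suppose that $A$ and $B$ are finite and that the hypotheses of Proposition~\ref{prop:complex} hold. Put
\[ \chi=\frac1{|A|}+\frac1{|B|}-\frac1{|C|}+\frac1{[\Stab(L):\langle r^m\rangle]}. \]
If $\chi>1/|G|$, where $1/\infty=0$, then $G$ is incoherent.
\end{lemma}
\begin{proof}
The group $G$ acts properly and cocompactly on the contractible $C'(1/6)$ complex $X$. So it is hyperbolic, has rational cohomological dimension at most two, and has Euler characteristic $\chi$. Wise's system of walls in $X$ is $G$-invariant and cubulates $G$~\cite{Wi04}. By Agol's theorems, $G$ is virtually special~\cite{Ag13}, and hence virtually RFRS~\cite{Ag08}. Finally,
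\[ b_2^{(2)}(G)=\chi-1/|G|+b_1^{(2)}(G)>0. \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:sharp}}
For (1), let $A=\langle a\mid a^2\rangle$ and $B=\langle b\mid b^3\rangle$. Put $u=ab$ and $v=ab^{-1}$, and let
\[ r=u^{21}v\,u^{22}v\cdots u^{40}v. \]
This word has $630$ letters in $u$ and $v$, so $|r|=1260$. The cyclic word for $r^{-1}$ is obtained by reversing $r$ and exchanging $u$ with $v$.

A subword that occurs at two places of the cyclic word $r$ contains at most one $v$, so it has at most $80$ letters. A common subword of $r$ and $r^{-1}$ contains none of $uu$, $vv$ and $vuv$, so it has at most three letters. It follows that $\Stab(L)=\langle r\rangle$, and that distinct lines share at most $162<|r|/6$ edges. Thus Proposition~\ref{prop:complex} applies for every $m\geq1$. For $m\leq5$ we have $\chi=1/m-1/6\geq1/30$. Since $G$ is transitive on the edges of $X$, we have $|G|\geq1260$, and Lemma~\ref{lem:incoherent} applies.

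For (2), let $q>100$ be an odd prime power. Let $A$ and $B$ be copies of $\mathbb F_q\rtimes\mathbb F_q^\times$, amalgamated over $C=\mathbb F_q^\times$. Take $r=ab$ with $a\in A\smallsetminus C$ and $b\in B\smallsetminus C$, so that $n=|r|=2$.

Since $C$ is malnormal in $A$, the group $K$ is trivial and $k=q-1$. Hence $\Stab(L)$ is infinite cyclic or infinite dihedral, with translation subgroup $\langle r\rangle$. For $m=k/2$, the subgroup $\langle r^m\rangle$ is normal in $\Stab(L)$ and has index at most $k$. By Lemma~\ref{lem:long}, distinct lines share at most $2(1+\lfloor\log_2k\rfloor)<k/6=m|r|/6$ edges. So Proposition~\ref{prop:complex} applies, and $\chi\geq2/|A|>1/|G|$. By Lemma~\ref{lem:incoherent}, $G$ is incoherent. \qed

\end{document}
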